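# Sharp frequency threshold for finite-temperature thermalization of time-periodic finite bosonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast an isolated lattice of $N$ repulsive bosons must be driven to be protected from heating for all times. In $d$ dimensions the threshold is of order $\omega_c=N^{2(d+1)/(d+2)}(\ln N)^{-2d/(d+2)}$. It is superextensive, but far below the many-body bandwidth $N^2$. Above $C\omega_c$, outside a set of frequencies of exponentially small measure, every state of sharply defined finite energy density keeps that energy density forever. If the effective Hamiltonian satisfies the eigenstate thermalization hypothesis, long-time averages are then microcanonical, with explicit errors and no assumption on quasi-energy degeneracies. These results apply to the shaken Bose-Hubbard model at any ratio of driving amplitude to frequency. We also construct a finite-range model in the same class that absorbs a quantum of the drive at every frequency between $CN$ and $c\,\omega_c$. The threshold is therefore optimal for the class, including its logarithm.

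## I. Introduction and motivation

Floquet theory [1] replaces a time-periodic Hamiltonian by a static one, and it underlies the control of cold bosons by lattice shaking [2]. Quasi-energies, however, are defined only modulo the frequency $\omega$. Once $\omega$ is below the many-body bandwidth, states of very different energy can hybridize, and a large ergodic system is expected to reach infinite temperature [3]. Liu [4] argued that a *finite* system instead relaxes to the microcanonical ensemble of its effective Hamiltonian, if that Hamiltonian obeys the eigenstate thermalization hypothesis (ETH) [5] and quasi-energy degeneracies are rare. The claim was tested on ten bosons in a shaken chain. The argument does not control the resonances neglected in the high-frequency effective Hamiltonian, and it does not say how $\omega$ must grow with the system size.

Later rigorous work mostly concerns finite times. Spins and fermions heat exponentially slowly in $\omega$ [6]. These theorems exclude bosons, for which slow heating has been observed [7] and explained by statistical arguments [8]. High-frequency error bounds are also available for unbounded Hamiltonians [9]. For infinite times, the standard sufficient condition is convergence of the Magnus series, $\int_0^T\|H(t)\|dt<\pi$ [10], which for $N$ bosons requires $\omega\gtrsim N^2$. Numerical studies find narrow resonances below the bandwidth [11]. The closest work is that of Morningstar, Huse and Khemani [12]. By comparing ETH matrix elements with level spacings, they predicted that $N$ qubits become energy localized for all times at $\omega\sim N$, or at $N/\ln N$ in a chain. Their analysis is heuristic and numerical. We know of no rigorous all-time result for the driven Bose-Hubbard model below its bandwidth.

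Here we prove such a result and show that its frequency scale is optimal. The scale is

$$
\omega_c=\left(\frac{N^{d+1}}{(\ln N)^{d}}\right)^{2/(d+2)},\tag{1}
$$

which is $N^{4/3}/(\ln N)^{2/3}$ in a chain. Its origin can be described heuristically. To store one quantum, about $\sqrt\omega$ bosons must gather on one site. In a state of energy $O(N)$ they start at distances of order $(\omega/N)^{1/d}$, and each hop is suppressed by a power of $N$. The resulting amplitude matches an exponentially small level spacing at $\omega\sim\omega_c$. Theorem 1 establishes the absence of heating above this scale, and thermalization under ETH. Theorem 2 gives the matching example below it.

The proofs use weighted estimates of Agmon and Combes-Thomas type [13], the removal of resonant parameters [14], and a Feynman clock [15]. Smoothed particle numbers and the accumulation of bosons also appear in work on bosonic light cones [16]. The main new tool is the Fock-space weight of Sec. III A.

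## II. Effective Hamiltonians and observables for finite Floquet lattices

Consider $N$ bosons on the box $\{1,\dots,L\}^d$ of $M=L^d$ sites, with $N/M$ between two positive constants. Each site may also carry a $q$-level spin; $q=1$ means no spins. The Hilbert space has dimension $\mathcal D\le 2^{N+M}q^M\le e^{CN}$. With $\hbar=1$ and $T=2\pi/\omega$, let

$$
H(t)=V+W(\omega t),\qquad V=\frac U2\sum_x n_x(n_x-1)+U_N\sum_{\langle xy\rangle}n_xn_y ,\tag{2}
$$

where $U>0$ and $U_N\ge0$. The Hermitian operator $W(\theta)$ is $2\pi$-periodic, piecewise continuous and independent of $\omega$. Let $W_{\mathbf n'\mathbf n}$ be its block between the occupation configurations $\mathbf n$ and $\mathbf n'$. We assume:

* **(W1)** $\|W(\theta)\|\le\kappa N$.
* **(W2)** For $\mathbf n'\ne\mathbf n$, $\|W_{\mathbf n'\mathbf n}(\theta)\|\le J_{\mathbf n\mathbf n'}$. Here $J_{\mathbf n\mathbf n'}=J(n_x+n_y)$ if the configurations differ by one hop along a bond $xy$, and $J_{\mathbf n\mathbf n'}=0$ otherwise.

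The matrix $J_{\mathbf n\mathbf n'}$ is symmetric.

The shaken lattice of Refs. [2,4] has this form. A gauge transformation removes its oscillating tilt and leaves $W(\theta)=J\sum_{\langle xy\rangle}(e^{i\varphi_{xy}(\theta)}b_x^\dagger b_y+{\rm h.c.})$. The phases are independent of $\omega$ when the ratio of amplitude to frequency is held fixed, as in Ref. [4]. Then (W1) and (W2) hold with $\kappa=2dJ$.

Denoting the period average by a bar, define

$$
H_{\rm eff}=V+\overline W,\qquad A_{\rm eff}=\overline A ,\tag{3}
$$

where $A(\omega t)$ is an observable in the frame of Eq. (2). These are the effective Hamiltonian and effective observable used in the numerical test of Ref. [4].

We fix a bound $e_0>0$ on the initial energy per particle. Constants $C,c>0$ may depend on $e_0$ and on the model parameters above, but not on $N$, $\omega$ or the constant $C_0$ introduced below. Throughout, $N$ is sufficiently large. With $|\mathbf n|^2=\sum_xn_x^2$, $u=U/2$ and $u'=u+dU_N$,

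$$
u(|\mathbf n|^2-N)\le V(\mathbf n)\le u'|\mathbf n|^2,\qquad N\le|\mathbf n|^2\le N^2 .\tag{4}
$$

One hop changes $V$ by at most $CN$, and the row sums of $J_{\mathbf n\mathbf n'}$ are at most $4dJN$. The Schur test gives $\|[V,W]\|\le CN^2$, so

$$
\|[H_{\rm eff},H(t)]\|\le CN^2 .\tag{5}
$$

Let $\mathcal U(t)$ be the propagator. In the interaction picture of $H_{\rm eff}$, the generator is $e^{itH_{\rm eff}}(W-\overline W)e^{-itH_{\rm eff}}$. Its norm is at most $2\kappa N$. By Eq. (5), its integral over a period has norm at most $CN^2T^2$. The Dyson expansion with second-order remainder then gives

$$
\|\mathcal U(T)-e^{-iTH_{\rm eff}}\|\le CN^2T^2 .\tag{6}
$$

We also need higher orders. Set $\Omega=C_0\omega_c$ and $E_*=\Omega/40$, and let $\omega\ge\Omega$. Let $P$ project onto $V\le E_*$. We call $PH(t)P$ the *inner system*. It satisfies $T\|PHP\|\le\Omega/(5\omega)$.

Let $\mathcal U_P(z)$ be the one-period propagator of $zPH(t)P$. For complex $|z|\le2\omega/\Omega$ we have $\|\mathcal U_P(z)-1\|\le e^{2/5}-1<1/2$. On this disc, $\ln\mathcal U_P(z)=\sum_{j\ge1}z^j\mathcal M_j$ is analytic and bounded by $\ln2$. Define the Magnus approximants

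$$
H_k=\frac iT\sum_{j=1}^k\mathcal M_j,\qquad k=1,2,\dots,\infty .
$$

They are Hermitian operators on the range of $P$, with $H_1=PH_{\rm eff}P$ and $\mathcal U_P(1)=e^{-iTH_\infty}$. Moreover,

$$
\|H_\infty-H_k\|\le\Omega\,2^{-k},\qquad\|H_\infty-H_1\|\le CN^2/\omega .\tag{7}
$$

The first bound is Cauchy's estimate. The second follows from Eq. (6), applied to the inner system, because the logarithm is 2-Lipschitz within distance $1/2$ of the identity.

## III. Thermalization of the isolated system above the threshold

A *Floquet mode* of quasi-energy $\lambda$ is a normalized $T$-periodic solution of $(H(t)-i\partial_t)\phi=\lambda\phi$. We use the quasi-energy windows

$$
I=[-(\kappa+1)N,(e_0+1)N],\qquad I'=I+[-N,N].
$$

Both are much shorter than $\omega$.

### A. A barrier in Fock space

For an integer $R\ge1$, let $w=(2R+1)^d$ and $\tau(z)=\max(R-\|z\|_\infty,0)$ on $\mathbb Z^d$. Extend $\mathbf n$ by zero outside the box. We measure the concentration of bosons by

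$$
f(\mathbf n)=\|\tau*\mathbf n\|_2/\sqrt w .
$$

**Lemma 1.** *One hop changes $f$ by at most $1$. Moreover,*

$$
\frac{R|\mathbf n|}{2\cdot3^{d/2}}\le f(\mathbf n)\le R\sqrt w\,|\mathbf n|,\tag{8}
$$

$$
\sum_{\mathbf n'}J_{\mathbf n\mathbf n'}|f(\mathbf n')-f(\mathbf n)|\le8dJ\sqrt w\,|\mathbf n| .\tag{9}
$$

*Proof.* The upper bound in Eq. (8) is Young's inequality with $\|\tau\|_1\le Rw$. Since $\tau$ and $\mathbf n$ are nonnegative, $\|\tau*\mathbf n\|_2\ge\|\tau\|_2|\mathbf n|$. The lower bound follows from $\|\tau\|_2^2\ge R^{d+2}/4$ and $w\le(3R)^d$.

A hop from $y$ to $x$ adds $h=\tau(\cdot-x)-\tau(\cdot-y)$ to $v=\tau*\mathbf n$. We have $|h|\le1$. The support of $h$ lies in the cube of $w$ sites centered at $x$, and also in the one centered at $y$. Hence $\|h\|_2\le\sqrt w$, which proves the first claim.

With $\hat v=v/\|v\|_2$,

$$
0\le\|v+h\|_2-\|v\|_2-\langle\hat v,h\rangle\le\frac{\|h\|_2^2}{2\|v\|_2}.
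$$

Put $p_x=w^{-1/2}\sum_{\|z-x\|_\infty\le R}\hat v(z)$, so that $\|p\|_2\le\sqrt w$. The hop changes $f$ by at most $\min(p_x,p_y)+1/(2f)$. Each site belongs to at most $4d$ oriented bonds, so the left side of Eq. (9) is at most

$$
4dJ\sum_xn_x\Big(p_x+\frac1{2f}\Big)\le4dJ\Big(\sqrt w\,|\mathbf n|+\frac N{2f}\Big).
$$

Finally, $N\le|\mathbf n|^2$ and Eq. (8) give $N/(2f)\le3^{d/2}|\mathbf n|\le\sqrt w\,|\mathbf n|$. ∎

Define $\Gamma$ by $u\Gamma=4(u+e_0+\kappa+2)$. Take the largest $R$ with $36\cdot3^du'\Gamma Nw\le E_*$, and set

$$
\ell=R\sqrt{w\Gamma N},\qquad e^{a}=\frac{u\sqrt{\Gamma N}}{32dJ\sqrt w}.
$$

Then $w\asymp\Omega/N$, $\ell\asymp\Omega^{1/2}(\Omega/N)^{1/d}$ and $a=\big(\tfrac1{d+2}+o(1)\big)\ln N$. By Eq. (1),

$$
\eta:=\sqrt N\,e^{-a(\ell-1)}\le\exp\!\big(-c\,C_0^{(d+2)/(2d)}N\big).\tag{10}
$$

For $\lambda\in I'$, Eqs. (4) and (8) give

$$
\begin{aligned}
f>\ell&\ \Rightarrow\ |\mathbf n|^2>\Gamma N\ \text{ and }\ V-\lambda\ge\tfrac34u|\mathbf n|^2,\\
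f>2\ell&\ \Rightarrow\ |\mathbf n|^2>4\Gamma N\ \text{ and }\ V-\lambda\ge3u\Gamma N,\\
f\le3\ell&\ \Rightarrow\ V\le E_* .
\end{aligned}\tag{11}
$$

Let $\chi$ project onto $f\le2\ell$, and let $\chi^\perp=1-\chi$. We call $\chi^\perp H(t)\chi^\perp$ the *outer system*. Let $\chi_0$ project onto $|f-2\ell|\le1$. By Lemma 1, $[\chi,W]=[\chi,W]\chi_0$. This operator has norm at most $\kappa N$.

By Eq. (11), a sequence of at most $\ell$ hops cannot lead from the range of $\chi$ out of the range of $P$. Thus, for $k\le\ell$, $H_k$ acts on the range of $\chi$ exactly as the ordinary Floquet-Magnus approximant, with no cutoff.

**Lemma 2.** *Every Floquet mode with $\lambda\in I'$ satisfies $T^{-1}\int_0^T\|\chi_0\phi(t)\|^2dt\le\eta^2$. The same bound holds for eigenvectors of $H_{\rm eff}$ with eigenvalue in $I'$.*

*Proof.* We work in the space of periodic functions with the period-averaged norm. Let $\phi_{\mathbf n}$ be the component of $\phi$ on the configuration $\mathbf n$. For a real function $F(\mathbf n)$, the vector $\Phi=e^F\phi$ obeys

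$$
(V-\lambda-i\partial_t)\Phi=-W\Phi-(e^FWe^{-F}-W)\Phi .
$$

The operator on the left is diagonal in $\mathbf n$ and in the Fourier index. Let $S$ be its sign. On configuration $\mathbf n$, its absolute value is at least $D_\lambda(\mathbf n)={\rm dist}(V(\mathbf n)-\lambda,\omega\mathbb Z)$.

Take the inner product with $S\Phi$. The first term on the right is bounded by (W1). For the second, use (W2), $\|(S\Phi)_{\mathbf n}\|\le\|\Phi_{\mathbf n}\|$ and $2xy\le x^2+y^2$. The result is

$$
\sum_{\mathbf n}\big[D_\lambda(\mathbf n)-\kappa N-\rho(\mathbf n)\big]e^{2F(\mathbf n)}\|\phi_{\mathbf n}\|^2\le0,\tag{12}
$$

where $\rho(\mathbf n)=\sum_{\mathbf n'}J_{\mathbf n\mathbf n'}\big(e^{|F(\mathbf n)-F(\mathbf n')|}-1\big)$.

Choose $F=a\max(\ell-|f-2\ell|,0)$. Since $e^{ax}-1\le xe^a$ for $0\le x\le1$, Lemma 1 gives $\rho\le u\sqrt{\Gamma N}|\mathbf n|/4$.

In the region $\ell<f<3\ell$, Eq. (11) gives $0<V-\lambda\le\omega/2$. Hence $D_\lambda=V-\lambda\ge\frac34u|\mathbf n|^2$ there. Both $\kappa N$ and $\rho$ are at most $u|\mathbf n|^2/4$, so the bracket in Eq. (12) is at least $u\Gamma N/4$.

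Outside this region, $F=0$ and the bracket is at least $-\kappa N-uN\sqrt{\Gamma N}/4$. Therefore

$$
\sum_{\ell<f<3\ell}e^{2F}\|\phi_{\mathbf n}\|^2\le1+\sqrt{N/\Gamma}\le N .
$$

The claim follows because $F\ge a(\ell-1)$ on the range of $\chi_0$. The static case is the choice $W=\overline W$. ∎

### B. Resonant frequencies

Fix $\beta>0$ and set $\delta_0=e^{-\beta N}/[32\mathcal D^2(3u'N^2+1)]$. Call $\omega\ge\Omega$ *resonant* if some $\lambda\in I$ lies within $\delta_0$ of both an inner and an outer quasi-energy.

**Lemma 3.** *The resonant frequencies have total Lebesgue measure at most $e^{-\beta N}$.*

*Proof.* The projectors $P$ and $\chi$ do not depend on $\omega$. In the variable $\theta=\omega t$, each one-period propagator is $\mathcal T\exp(-i\omega^{-1}\int_0^{2\pi}H\,d\theta)$. This is an analytic family of matrices, unitary for real $\omega$. Such a family has analytic eigenvalues and eigenprojections along the real axis [17]. Differentiating an eigenphase gives, for every branch of the quasi-energy,

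$$
\frac{d\lambda}{d\omega}=\frac{\lambda-\langle H\rangle}{\omega},\tag{13}
$$

where $\langle H\rangle$ is the period-averaged energy of the mode.

For an inner mode, $\langle H\rangle\le E_*+\kappa N$. Its slope is therefore at least $-1/8$ while $\lambda\in I'$.

For an outer mode with $\lambda\in I'$, Eq. (12) still holds, since projection preserves (W1) and (W2). With $F=0$ it reads $\sum_{\mathbf n}D_\lambda\|\phi_{\mathbf n}\|^2\le\kappa N$. By Eq. (11), outer configurations with $V\le\omega/3$ have $D_\lambda\ge3u\Gamma N\ge12\kappa N$. They carry weight at most $1/12$. Hence $\langle H\rangle\ge11\omega/36-\kappa N$, and the slope is at most $-1/4$. No such mode exists for $\omega>3u'N^2$, because then every configuration has $V\le\omega/3$.

Cover $[\Omega,3u'N^2]$ by unit intervals. By Eq. (13), $|d\lambda/d\omega|\le CN^2/\omega=o(N)$ while $\lambda\in I'$. A branch that comes within $\delta_0$ of $I$ thus stays in $I'$ throughout the unit interval. In particular, only one of its translates by multiples of $\omega$ is involved.

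There are at most $\mathcal D^2$ pairs of an inner and an outer branch. For each pair the difference has slope at least $1/8$, so it lies in $[-2\delta_0,2\delta_0]$ on a set of measure at most $32\delta_0$. Summing over pairs and intervals proves the lemma. ∎

### C. Cold and hot Floquet states

Let $\omega$ be nonresonant, and consider the eigenvectors of $\mathcal U(T)$ that have a quasi-energy $\lambda\in I$. Call one *cold* if $\lambda$ is farther than $\delta_0$ from every outer quasi-energy, and *hot* otherwise. A hot $\lambda$ is farther than $\delta_0$ from every inner quasi-energy.

Let $\Pi_c$ and $\Pi_h$ project onto the spans of the cold and hot eigenvectors. Let $\hat\lambda$ multiply each cold eigenvector by its $\lambda\in I$. We write $\mathbb 1(\cdot)$ for spectral projectors.

**Lemma 4.** *If $C_0$ is large enough, depending on $\beta$, each of the norms*

$$
\|\chi^\perp\Pi_c\|,\qquad\|\chi\Pi_h\|,\qquad\|(H_\infty\chi-\chi\hat\lambda)\Pi_c\|,\qquad\|\chi^\perp\mathbb 1(H_{\rm eff}\in I)\|
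$$

*is at most $\zeta:=e^{-\beta N}/N^2$.*

*Proof.* Let $\phi$ be a Floquet mode with $\lambda\in I$, and put $v=\phi(0)$. Since $P\chi=\chi$,

$$
i\partial_t\chi\phi=(PHP-\lambda)\chi\phi+P[\chi,W]\phi .
$$

Duhamel's formula and Lemma 2 give

$$
\|(e^{-iTH_\infty}-e^{-iT\lambda})\chi v\|\le T\kappa N\eta .
$$

In the same way, $\chi^\perp v$ satisfies this bound for the outer propagator. We now use

$$
|e^{-iTx}-1|\ge\frac{2T}\pi\,{\rm dist}(x,\omega\mathbb Z).\tag{14}
$$

It gives $\|\chi^\perp v\|\le2\kappa N\eta/\delta_0$ for cold $v$, and $\|\chi v\|\le2\kappa N\eta/\delta_0$ for hot $v$. Since $\|H_\infty-\lambda\|\le\omega/2$, it also gives $\|(H_\infty-\lambda)\chi v\|\le2\kappa N\eta$.

Next let $v$ be an eigenvector of $H_{\rm eff}$ with eigenvalue $\lambda\in I$. Then

$$
\chi^\perp(H_{\rm eff}-\lambda)\chi^\perp v=-\chi^\perp\overline W\chi v .
$$

By Eq. (11), the operator on the left is at least $N$ on the range of $\chi^\perp$. Lemma 2 gives $\|\chi^\perp v\|\le\kappa\eta$.

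Passing from orthonormal bases to operator norms costs at most a factor $\sqrt{\mathcal D}$. Both $\mathcal D$ and $1/\delta_0$ are at most exponential in $N$, with rates independent of $C_0$. Equation (10) completes the proof. ∎

Each cold Floquet state thus solves the eigenvalue equation of $H_\infty$ up to an exponentially small error. The cold states are ordered by $\lambda\in I$, even though the full spectrum is folded many times.

### D. Long-time behavior

We can now state the main result. The notation $\langle\!\langle\cdot\rangle\!\rangle$ denotes the infinite-time average.

**Theorem 1.** *Fix $e_0,\beta>0$. There is a constant $C_0$ such that the following holds for all large $N$ and all $\omega\ge\Omega=C_0\omega_c$ outside a set of measure at most $e^{-\beta N}$. Let $\psi$ be any normalized state with $E_0=\langle\psi|H_{\rm eff}|\psi\rangle\le e_0N$. Put*

$$
\sigma=\|(H_{\rm eff}-E_0)\psi\|,\qquad s=\sigma+N^2/\omega+e^{-\beta N},
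$$

*and let $0<\Delta\le N$.*

*(a) There is no heating at any time:*

$$
\sup_{t\ge0}\big\|\mathbb 1(|H_{\rm eff}-E_0|>\Delta)\,\psi(t)\big\|\le Cs/\Delta .\tag{15}
$$

*(b) Let $\|A(\theta)\|\le1$, $1\le k\le\infty$ and $0<\delta\le1$. Let $A_{\rm mc}$ be the microcanonical average of $A_{\rm eff}$ over the levels of $H_k$ in $[E_0-\Delta,E_0+\Delta]$, assumed nonempty. Assume ETH at resolution $\delta$: for every $\lambda$ in this window, every unit vector $v$ in the range of $\mathbb 1(|H_k-\lambda|\le\delta)$ obeys $|\langle v|A_{\rm eff}|v\rangle-A_{\rm mc}|\le\varepsilon$. Then*

$$
\Big|\big\langle\!\big\langle\,\langle\psi(t)|A(\omega t)|\psi(t)\rangle\,\big\rangle\!\big\rangle-A_{\rm mc}\Big|\le\varepsilon+C\Big(\frac s\Delta+\frac{e^{-\beta N}+\Omega\,2^{-k}}\delta\Big).\tag{16}
$$

*Proof.* Take $\omega$ nonresonant; Lemma 3 bounds the measure of the excluded set. Note that $[E_0-N,E_0+N]\subset I$.

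*The initial state is mostly cold.* By Eq. (6), $\|(\mathcal U(T)-e^{-iTE_0})\psi\|\le CTs$. Expand $\psi$ in Floquet eigenvectors with coefficients $C_\alpha$. Equation (14) gives

$$
\sum_\alpha|C_\alpha|^2\,{\rm dist}(\lambda_\alpha-E_0,\omega\mathbb Z)^2\le Cs^2 .
$$

The component of $\psi$ with no quasi-energy in $I$ therefore has norm at most $Cs/N$. By Lemma 4 and Chebyshev's inequality, $\|\chi^\perp\psi\|\le\zeta+\sigma/N$. Hence $\|\Pi_h\psi\|\le2\zeta+\sigma/N$. For $\psi_c=\Pi_c\psi$ we obtain

$$
\|\psi-\psi_c\|\le Cs/N,\qquad\|(\hat\lambda-E_0)\psi_c\|\le Cs .\tag{17}
$$

*Proof of (a).* We have $H_{\rm eff}\chi=H_1\chi$ and $\|H_{\rm eff}\|\le CN^2$. Lemma 4 and Eq. (7) then give

$$
\|(H_{\rm eff}-\hat\lambda)\Pi_c\|\le C(N^2/\omega+e^{-\beta N}).\tag{18}
$$

At integer multiples of $T$ we have $\psi_c(t)=e^{-it\hat\lambda}\psi_c$. Equations (17) and (18) imply $\|(H_{\rm eff}-E_0)\psi_c(t)\|\le Cs$ at those times. For $0\le t\le T$, Eq. (5) gives $\|[H_{\rm eff},\mathcal U(t)]\|\le CN^2T$, so the bound extends to all times. Chebyshev's inequality and Eq. (17) prove Eq. (15).

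*Proof of (b).* The time average exists because the dynamics is a finite sum of Floquet solutions. Let $\psi_\Delta$ be the part of $\psi_c$ with $|\hat\lambda-E_0|\le\Delta$. By Eq. (17), replacing $\psi$ by $\psi_\Delta$ changes expectation values and the squared norm by at most $Cs/\Delta$.

For a unit vector $v$ in the cold span, Eq. (18) gives $\|H(t)v\|\le CN$. Hence, for $0\le t\le T$,

$$
\|\mathcal U(t)v-v\|\le CN/\omega\le Cs/\Delta .
$$

Up to this error, averaging over one period replaces $A$ by $A_{\rm eff}$. Averaging over the periods then leaves

$$
\sum_\lambda\langle\psi_\lambda|A_{\rm eff}|\psi_\lambda\rangle ,
$$

where $\psi_\lambda$ is the projection of $\psi_\Delta$ onto the whole eigenspace of quasi-energy $\lambda$.

Each $v=\psi_\lambda/\|\psi_\lambda\|$ is cold. By Lemma 4 and Eq. (7), $\|(H_k-\lambda)\chi v\|\le\zeta+\Omega2^{-k}$ and $\|v-\chi v\|\le\zeta$. Thus $v$ lies within $(2\zeta+\Omega2^{-k})/\delta$ of the range of $\mathbb 1(|H_k-\lambda|\le\delta)$. Applying the hypothesis to each $v$ and summing proves Eq. (16). ∎

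For a Fock state of the shaken lattice with $V=O(N)$, we have $\sigma^2\le C|\mathbf n|^2=O(N)$. Hence $s=o(N)$, and the choice $\Delta=\sqrt{sN}$ makes both $\Delta/N$ and $s/\Delta$ vanish.

For $k=\infty$ we may take $\delta=e^{-\beta N/2}$, with $\beta$ as large as we wish. If the gaps of $H_\infty$ exceed $2\delta$, the hypothesis in (b) is the ordinary diagonal ETH. If $\delta$ is an inverse power of $N$, a Magnus order $k=O(\ln N)$ suffices. Observables of large norm, such as the momentum occupations of Ref. [4], are covered through their spectral projectors.

## IV. A driven bosonic lattice that heats below the threshold

We now show that $\omega_c$ cannot be lowered by more than a constant factor. Choose $U=J=1$, $U_N=0$ and $q=5$. For a small constant $c_0$, set

$$
\Omega_1=c_0\omega_c,\qquad n=8\lceil\sqrt{\Omega_1}\rceil,\qquad r=\lceil(\Omega_1/N)^{1/d}\rceil .
$$

Both $n$ and $r^d$ are $o(N)$.

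**The bosons.** Place $n$ bosons in the cube $B=\{1,\dots,r\}^d$, with hopping amplitude $-1$ on its bonds. All other bonds have no hopping. Spread the remaining bosons evenly outside $B$. They contribute a constant energy $O(N)$, which we include in the Hamiltonians of $B$.

**The spins.** The spin states are $\bullet,0,1,\downarrow,\uparrow$, where $\bullet$ is a blank. Order all sites along a nearest-neighbor path $z_1,\dots,z_M$ that starts at the corner $z_1=(1,\dots,1)$. On consecutive sites, add the transitions

$$
\downarrow\bullet\ \leftrightarrow\ 0\downarrow,\qquad0\uparrow\ \leftrightarrow\ 1\downarrow,\qquad1\uparrow\ \leftrightarrow\ \uparrow\bullet
$$

with amplitude one. Add also $\downarrow\,\leftrightarrow\,\uparrow$ on $z_M$.

Consider the spin states that consist of a binary word, one arrow, and then blanks. Read from left to right, the rules perform the depth-first traversal of the binary tree of words of length less than $M$. Each word is visited once with each arrow. These states therefore form a path $|1\rangle,\dots,|\mathcal L\rangle$ of length $\mathcal L=2(2^M-1)$, beginning at $|1\rangle=|\!\downarrow\bullet\cdots\bullet\rangle$. The all-blank state $|0\rangle$ is annihilated by every rule.

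**The coupling.** Let $Q=1-|\bullet\rangle\langle\bullet|_{z_1}$. Let $\Sigma$ consist of the eight sites $(i,1,\dots,1)$ with $1\le i\le8$. Multiply the hopping on every bond touching $\Sigma$ by $1-Q$. The drive is

$$
g\,(e^{-i\omega t}X+e^{i\omega t}X^\dagger),\qquad X=|\!\downarrow\rangle\langle\bullet|_{z_1},
$$

with $0<g\le1$ fixed below.

All terms have finite range and bounded coefficients, and (W1) and (W2) hold. The static part is $H_{\rm eff}$, and it commutes with $Q$. The span of $|0\rangle,\dots,|\mathcal L\rangle$ is invariant under the dynamics, and on it $X=|1\rangle\langle0|$. For the spin state $|0\rangle$, the bosons have the Bose-Hubbard Hamiltonian $H_B$. For the other spin states they have the Hamiltonian $H_B'$, in which the occupations of $\Sigma$ are frozen.

The initial state is $\psi_0=\phi_0\otimes|0\rangle$, where $\phi_0$ is the ground state of $H_B$. It is an eigenstate of $H_{\rm eff}$. Its energy satisfies $|E_0|\le CN$, because an even distribution in $B$ costs $O(n^2/r^d+r^d)=O(N)$.

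**Theorem 2.** *For a sufficiently small constant $c_0$, there are constants $C_1,c>0$ and an amplitude $g=g(N)$ such that, for all large $N$ and every $\omega\in[C_1N,c_0\omega_c]$,*

$$
\big\langle\!\big\langle\,\|(H_{\rm eff}-E_0-\omega)\psi(t)\|^2\big\rangle\!\big\rangle\le e^{-cN}.\tag{19}
$$

*Neither the couplings nor the initial state depend on $\omega$.*

*Proof.* *Step 1: the ground state.* The number of configurations in $B$ is $\mathcal D_B\le2^{n+r^d}=e^{o(N)}$. Any two are joined by at most $m=dnr$ hops. By Eq. (1),

$$
m\ln N=\big(8d\,c_0^{(d+2)/(2d)}+o(1)\big)N .\tag{20}
$$

Every hop has matrix element at most $-1$, so $\phi_0$ is strictly positive by the Perron-Frobenius theorem. For neighboring configurations, the eigenvalue equation gives

$$
\phi_0(\mathbf n')\le(V(\mathbf n)-E_0)\,\phi_0(\mathbf n)\le N^3\phi_0(\mathbf n).
$$

Every component of $\phi_0$ is therefore at least $\mu:=\mathcal D_B^{-1/2}N^{-3m}$.

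The gap of $H_B$ is at least $\gamma:=\mu^2/m$, by the usual path argument [18]. Indeed, let $h\phi_0$ be a unit vector orthogonal to $\phi_0$. Its energy above $E_0$ is

$$
\sum_{\{\mathbf n,\mathbf n'\}}|(H_B)_{\mathbf n\mathbf n'}|\,\phi_0(\mathbf n)\phi_0(\mathbf n')\,|h(\mathbf n)-h(\mathbf n')|^2 .
$$

The function $h$ has variance one in the measure $\phi_0^2$, so two of its values differ by at least one. A path of at most $m$ hops between them contributes at least $\mu^2/m$.

We now fix $g=\gamma\mu/8$.

*Step 2: an open channel at every frequency.* Let $p=\lfloor\sqrt{2\omega/9}\rfloor$, so that $8p\le n$. By Lagrange's four-square theorem, every integer $j\in[0,p^2]$ equals $a_1^2+\dots+a_4^2$ with $0\le a_i\le p$. Give the eight sites of $\Sigma$ the occupations $p\pm a_i$. Their energy is $4p^2-4p+j$.

Put the other $n-8p$ bosons in a nonnegative ground state on $B\setminus\Sigma$. Its energy is $O(N)$ and does not depend on $j$. The product is a nonnegative unit eigenvector $\xi$ of $H_B'$, with eigenvalue $E_\xi$.

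The condition $E_\xi=E_0+\omega$ requires $j=p^2/2+O(N+p)$. This value lies in $[0,p^2]$ if $C_1$ is large. Rounding $j$, we obtain

$$
|E_\xi-E_0-\omega|\le\tfrac12,\qquad\langle\xi|\phi_0\rangle\ge\mu\|\xi\|_1\ge\mu .\tag{21}
$$

*Step 3: a bound for the path.* Suppose that $x_{j-1}+x_{j+1}=Ex_j$ for $1\le j\le\mathcal L$, with $E$ real and $x_{\mathcal L+1}=0$. Write $\|x\|^2=\sum_{j\ge1}|x_j|^2$. Then

$$
|x_1|\le|x_0|+\frac{2\|x\|}{\sqrt{\mathcal L}},\qquad\text{and}\qquad|x_0|\le\frac{\sqrt8\,\|x\|}{\sqrt{\mathcal L}}\quad\text{if }|E|\le1 .\tag{22}
$$

To see this, note that $G=|x_j|^2+|x_{j+1}|^2-E\,{\rm Re}(\bar x_jx_{j+1})$ does not depend on $j$. For $|E|\le2$, summation over $j$ gives $\mathcal LG\le4\|x\|^2$. Also $G\ge(|x_0|-|x_1|)^2$, and $G\ge|x_0|^2/2$ if $|E|\le1$. For $|E|>2$, backward induction gives $|x_{j-1}|\ge|x_j|$. This proves Eq. (22).

*Step 4: the exact eigenvectors.* The solution is $\psi(t)=e^{-i\omega tQ}e^{-itH_{\rm rot}}\psi_0$, where

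$$
H_{\rm rot}=H_{\rm eff}-\omega Q+g(X+X^\dagger).
$$

Let $v\otimes|0\rangle+\sum_{j\ge1}y_j\otimes|j\rangle$ be a unit eigenvector of $H_{\rm rot}$ with eigenvalue $\lambda$, where $|\lambda-E_0|\le\gamma/2$. Setting $y_0=gv$ and $y_{\mathcal L+1}=0$, we have

$$
(\lambda-H_B)v=gy_1,\qquad y_{j-1}+y_{j+1}=(\lambda+\omega-H_B')y_j .
$$

Apply Eq. (22) in an eigenbasis of $H_B'$ that contains $\xi$. By Eq. (21), the channel $\xi$ has $|E|\le1$. Hence

$$
\|y_1\|\le g\|v\|+2/\sqrt{\mathcal L},\qquad g|\langle\xi|v\rangle|\le\sqrt{8/\mathcal L}.
$$

Write $v=\alpha\phi_0+v_\perp$ with $v_\perp$ orthogonal to $\phi_0$. The gap gives $\|v_\perp\|\le2g\|y_1\|/\gamma$. Equation (21) gives $\mu|\alpha|\le|\langle\xi|v\rangle|+\|v_\perp\|$. Using $g=\gamma\mu/8$,

$$
\|v\|\le\frac{|\langle\xi|v\rangle|+2\|v_\perp\|}\mu\le\frac{\sqrt8}{g\mu\sqrt{\mathcal L}}+\frac g2\|v\|+\frac1{\sqrt{\mathcal L}} .
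$$

It follows that

$$
\|v\|^2\le\frac{64}{g^2\mu^2\mathcal L}=\frac{4096\,m^2}{\mu^8\mathcal L}\le2^{-M}e^{24m\ln N+o(N)} .\tag{23}
$$

By Eq. (20), this is at most $e^{-cN}$ if $c_0$ is small enough.

*Step 5: the time average.* We have $\|(H_{\rm rot}-E_0)\psi_0\|=g$. The component of $\psi_0$ with $|\lambda-E_0|>\gamma/2$ therefore has norm at most $2g/\gamma=\mu/4$. For the remaining component, time averaging removes the cross terms between distinct eigenvalues, and Eq. (23) applies in each eigenspace. Since $\mu$ is exponentially small by Eq. (20),

$$
\big\langle\!\big\langle\,\|(1-Q)\psi(t)\|^2\big\rangle\!\big\rangle\le e^{-cN}.
$$

Conservation of $H_{\rm rot}$ gives $\|(H_{\rm eff}-\omega Q-E_0)\psi(t)\|\le2g$ at all times. Thus

$$
\|(H_{\rm eff}-E_0-\omega)\psi(t)\|\le2g+\omega\|(1-Q)\psi(t)\| .
$$

As $g$ is exponentially small and $\omega\le N^2$, Eq. (19) follows after decreasing $c$. ∎

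The system therefore spends almost all of its time exactly one quantum above its initial energy. For $N\ll\omega\le c_0\omega_c$ its energy per particle diverges, and Eq. (15) fails at every such frequency. The same model obeys Theorem 1, so it has a transition between $c_0\omega_c$ and $C_0\omega_c$.

## V. Summary

We have shown that finite driven bosonic lattices are protected from heating for all times above the scale $\omega_c$ of Eq. (1), apart from resonances of exponentially small measure. In this regime, ETH for the effective Hamiltonian implies microcanonical long-time averages. This makes the mechanism of Ref. [4] a theorem with explicit errors, valid far below the bandwidth and without assumptions on the quasi-energy spectrum. Theorem 2 shows that the threshold is optimal up to a constant. For this class of bosonic systems it is superextensive, in contrast with the prediction for qubits [12].

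Two limitations remain. ETH is a hypothesis in Theorem 1(b), as it is in Ref. [4]; Theorems 1(a) and 2 are unconditional. Also, optimality is proved for the class (W1)–(W2), using an $N$-dependent model with auxiliary spins and an exponentially weak drive. For the homogeneous shaken Bose-Hubbard model we prove protection above $C_0\omega_c$, and heating below the threshold remains open.
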